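# Unsuppressed Quantum Transitions from the Perturbative Vacuum in Extended Pre–Big Bang Cosmology

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quantum transition from the pre– to the post–big bang branch is studied in Brans–Dicke cosmology for increasing, local dilaton potentials that vanish rapidly at weak coupling and have a shallow exponential slope at strong coupling. The class includes cosmological constants that are switched off non-perturbatively, and the Wheeler–DeWitt equation need not separate. We prove that a tunneling wavefunction exists for every wave incident from the perturbative vacuum. For an explicit, infinite-dimensional family of wave packets, we find the exact limit of the transition probability at large spatial volume. In the known separable models this probability is exponentially small in the volume. Here it tends to a positive constant, which depends on the potential only through its asymptotic slope and can be arbitrarily close to unity, although the transition is classically forbidden. For a uniform ensemble of incident states, the probability falls no faster than the inverse volume.

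PACS numbers: 98.80.Qc, 04.60.Kz, 04.50.Kd

## 1. Introduction

In the pre–big bang scenario the Universe starts from a flat, weakly coupled vacuum and is driven into superinflation by the dilaton [1]. At lowest order in the string effective action, a realistic dilaton potential cannot join this phase to the post–big bang branch [2].

Gasperini, Maharana and Veneziano [3] proposed that the branch change is a reflection of the wavefunction in minisuperspace. They imposed Vilenkin's tunneling boundary condition [4] and used a non-local potential for which the Wheeler–DeWitt equation separates. A cosmological constant was treated in Ref. [5]. Lidsey [6] extended the calculation to Brans–Dicke theory, with a cosmological constant in either the gravitational or the matter sector.

In all of these classically forbidden transitions the reflection coefficient has the form

$$R=e^{-{\rm const}\times k}, \tag{1.1}$$

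where $k$ is the canonical momentum of the dilaton-driven phase. This momentum is proportional to the spatial volume, so a large Universe almost never changes branch. Veneziano has stressed this drawback [7], and Eq. (1.1) remains the result for tunneling boundary conditions in the review [8]. The non-perturbative potentials expected in string theory were left for future work in Ref. [3].

Other studies have examined wave packets, path integrals and the interpretation of $R$ in separable models [9,10]. Efficient transitions have been sought through the pair production of universes by a non-local potential [11]. Appreciable bounce probabilities have also been obtained numerically for a closed Universe with a negative, delta-function potential [12].

We show here that the exponential suppression can be absent for a flat Universe with a positive, local potential and the usual boundary condition. The action is

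$$S=\int d^4x\sqrt{-g}\,e^{-\Phi}\left[{\cal R}-\omega(\nabla\Phi)^2-2\Lambda(\Phi)\right],\qquad \omega>-3/2, \tag{1.2}$$

and the metric is homogeneous, isotropic and spatially flat, with scale factor $e^\alpha$ and unit comoving volume. Our main result concerns packets with momenta of order $K$, a prescribed phase, and an arbitrary smooth, compactly supported envelope $F$. For these,

$$\lim_{K\to\infty}R=\frac{\int e^{-2\pi|\nu|/\gamma}\,|\hat F(\nu)|^2\,d\nu}{\int|\hat F(\nu)|^2\,d\nu}, \tag{1.3}$$

where $\gamma$ is the slope of the potential at strong coupling.

The mechanism is that the momentum is no longer conserved. A Universe that follows the time-reversed attractor gives up almost all of it while climbing the potential, and is then reflected easily. The derivation uses the Hamilton–Jacobi description of attractors [13], the radiation-field formulation of scattering [14] and, in its last step, the Bessel functions of Refs. [5,6].

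Section 2 treats the classical dynamics. Section 3 constructs the tunneling wavefunctions, and Section 4 proves Eq. (1.3). Specific models and ensembles are considered in Section 5, and Section 6 concludes.

We use natural units and the unitary Fourier transform. The $L^2$ norm is $\|\cdot\|_2$, and $c,C$ denote positive constants that may change from line to line.

## 2. Classical Branches for a Local Dilaton Potential

Let $\zeta=(1+2\omega/3)^{1/2}$ and define

$$x=3\alpha-\tfrac32\Phi+x_0,\qquad y=\tfrac32\zeta\Phi,\qquad u=x+y,\qquad v=x-y. \tag{2.1}$$

The constant $x_0$ is fixed below. The Lagrangian is $e^{3\alpha-\Phi}[\frac23(\dot y^2-\dot x^2)-2\Lambda]$, and the Hamiltonian constraint is

$$p_x^2=p_y^2+W,\qquad W=e^{2x}V(y),\qquad V=\tfrac{16}{3}e^{-2x_0}e^{\Phi}\Lambda(\Phi). \tag{2.2}$$

We write $\Gamma=V'/2V$ and assume that $V$ is smooth and satisfies:

- **(A1)** $V>0$ and $V'>0$.
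- **(A2)** $V,V',V''=O(e^{(2+\delta)y})$ as $y\to-\infty$, for some $\delta>0$.
- **(A3)** $\Gamma\to\gamma\in(0,1)$ and $\Gamma'\to0$ as $y\to+\infty$.

Since $W>0$, the momentum $p_x=-\frac43e^{3\alpha-\Phi}\dot x$ never changes sign. We call $p_x>0$ the pre–big bang or $(+)$ branch, and $p_x<0$ the post–big bang or $(-)$ branch. No classical solution connects them.

For $\omega>-4/3$ this labelling agrees with Ref. [6]. The shifted dilaton is $\Phi-3\alpha=-x-y/(3\zeta)+x_0$, and its time derivative has the sign of $p_x$ because $|\dot y|<|\dot x|$ and $3\zeta>1$.

The perturbative vacuum lies at $v\to+\infty$ with $u$ fixed, where $W\to0$ by (A2). A trajectory leaves it with constant $u$ and $p_x=p_y=k>0$. For $-4/3<\omega<0$ this is the superinflationary free solution. The momentum $k$ is proportional to the proper volume times the expansion rate, divided by the coupling $e^\Phi$.

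We now construct the attractor. Consider

$$q'=\frac{(1-q^2)(q-\Gamma)}{q},\qquad\text{equivalently}\qquad \left(\ln\frac{V}{1-q^2}\right)'=2q. \tag{2.3}$$

As $y$ decreases, a solution in $(0,1)$ moves towards $\Gamma$. For large $y\le n$, the solution with $q(n)=\gamma$ therefore lies between the infimum and supremum of $\Gamma$ on $[y,\infty)$. Along a subsequence $n\to\infty$ these solutions converge to one with $q\to\gamma$. Eq. (2.3) and (A3) then give $q',q''\to0$ as $y\to+\infty$.

This solution extends to all $y$ with $0<q<1$. It cannot reach the constant solution $q=1$, and it cannot reach zero because $\Gamma>0$.

The second form of Eq. (2.3) gives $(1-q^2)/V\le Ce^{-2y}$ for $y<0$. Moreover, $q'=[(1-q^2)/V]\,[V-V'/(2q)]$. These relations, one differentiation and (A2) yield

$$1-q,\ q',\ q''=O(e^{\delta y})\qquad(y\to-\infty). \tag{2.4}$$

In particular, $\inf q>0$ and $\sup_{y\ge0}q<1$.

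Define

$$\tau=u-\int_{-\infty}^y(1-q)\,dy,\qquad Y=u+\int_{-\infty}^y(q^{-1}-1)\,dy, \tag{2.5}$$

so that $d\tau=dx+q\,dy$ and $dY=dx+dy/q$. By Eq. (2.3), we can choose $x_0$ so that

$$W=(1-q^2)e^{2\tau}. \tag{2.6}$$

Then $\pm e^\tau$ solve the Hamilton–Jacobi equation, and their trajectories are the curves of constant $Y$. The $(+)$ trajectories of this family leave the vacuum with $k=e^u$.

## 3. Tunneling Wavefunctions

With $p=-i\partial$ and the operator ordering of Refs. [3,6], the Wheeler–DeWitt equation is

$$(\Box+W)\Psi=0,\qquad \Box=\partial_x^2-\partial_y^2=4\partial_u\partial_v. \tag{3.1}$$

A free wave $h(u)$ or $h(v)$ splits into parts $h_\pm$ of positive and negative Fourier frequency, which belong to the $(\pm)$ branches. We use

$$\|h\|^2=\int|k|\,|\hat h|^2dk,\qquad [h,\tilde h]=\int k\,\overline{\hat h}\,\hat{\tilde h}\,dk. \tag{3.2}$$

The Klein–Gordon flux is $[h,h]=\|h_+\|^2-\|h_-\|^2$.

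Let $X$ be the space of functions with $\|h\|<\infty$, with squared norm $\|h\|^2+|\int_0^1h|^2$. Let ${\cal H}={\cal H}_+\oplus{\cal H}_-$ be $X$ modulo constants, which is the Sobolev space $\dot H^{1/2}$. We need two standard facts: $C_c^\infty$ is dense in $\cal H$, and $X$ embeds compactly in $L^2(e^{-c|u|}du)$.

We also set $|h|_*=\|(1+|u|)h'\|_2$. Then

$$\|h\|\le C|h|_*\qquad\text{if}\quad\int h'=0, \tag{3.3}$$

because the Fourier transform of $h'$ vanishes at the origin and is bounded by $|h|_*|k|^{1/2}$. If in addition $h'$ decays exponentially in $L^2$, density gives $[h,\tilde h]=i\int\overline{h'}\,\tilde h$ for all $\tilde h\in X$.

### The boundary condition

Put $w=W/4$. By (A2) and (A3), $e^{-2y}V\le Ce^{-c|y|}$. On each half-plane $u<N$ we therefore have $w\le C_Ne^{-c|u|-c|v|}$.

The solution that approaches the free wave $g_1(u)+g_2(v)$ at the singular boundary, $u\to-\infty$ or $v\to-\infty$, obeys

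$$\Psi=g_1(u)+g_2(v)-\int_{-\infty}^u\!\int_{-\infty}^v\rho,\qquad \rho=w\Psi. \tag{3.4}$$

For $g=(g_1,g_2)\in X^2$, iteration solves this Volterra equation. The double integral is bounded on $u<N$ by a multiple of the $L^2(e^{-c|u|}du)$ norms of the data.

Let $I_1(u)$ be the integral of $\rho$ over $u'<u$. At the perturbative vacuum, $\Psi-g_2(v)$ tends to

$$f(u)=g_1(u)-I_1(u). \tag{3.5}$$

We call $\Psi$ a *tunneling wavefunction with incident wave* $\psi\in{\cal H}_+$ if $f\in X$ and

$$g_-=0,\qquad f_+=\psi,\qquad \|f_-\|^2+\|g\|^2\le\|\psi\|^2. \tag{3.6}$$

The first condition is Vilenkin's: no wave emerges from the singularity. The last says that no net flux enters through the remaining boundary, $u\to+\infty$. As in Refs. [3,6], the transition probability is the ratio of reflected to incident flux:

$$R=\|f_-\|^2/\|\psi\|^2. \tag{3.7}$$

**Lemma 1.** *Every $\psi\in{\cal H}_+$ has a tunneling wavefunction. It can be chosen linearly in $\psi$, so that $f_-=T\psi$ with $\|T\|\le1$.*

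*Proof.* First set $w=0$ for $u>N$, where $N\ge1$. Let $I_2(v)$ be the integral of $\rho$ over $v'<v$, and put $f_j=g_j-I_j$ and $Q=\iint\rho$. Let $Z\subset X^2$ be the closed subspace on which $Q=0$ and $\int_0^1g_2=0$.

On $Z$ the flux is conserved. Indeed, with $G=g_1+g_2$,

$$\sum_j\big([f_j,f_j]-[g_j,g_j]\big)=i\iint\big(\bar G\rho-\bar\rho G-\bar I_1\rho-\bar I_2\rho\big)=-i|Q|^2=0. \tag{3.8}$$

For the second equality, substitute for $G$ from Eq. (3.4). The terms containing $\Psi$ cancel. The remaining integrand is $\bar\rho(u',v')\rho(u,v)$ times $ab-(1-a)(1-b)-a-b=-1$, where $a=\theta(u-u')$ and $b=\theta(v-v')$.

Define ${\cal A}:Z\to{\cal H}^2$ by $({\cal A}g)_j=f_{j+}+g_{j-}=g_j-I_{j+}$. The map $g\mapsto I_j'$ is bounded from $L^2(e^{-c|u|}du)$ to $L^2(e^{c|u|}du)$. By Eq. (3.3) and the compact embedding, $g\mapsto I_j$ is compact from $Z$ to $\cal H$. The quotient map $X^2\to{\cal H}^2$ is onto with a two-dimensional kernel, and $Z$ has codimension at most two. Hence $\cal A$ is a Fredholm operator of non-negative index.

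Suppose ${\cal A}g=0$. Eq. (3.8) forces all the $f_j$ and $g_j$ to be constant, so $g=(a_0,0)$. Then $f_1'=-(a_0+o(1))\int w\,dv$ as $u\to-\infty$, which requires $a_0=0$. Thus $\cal A$ is injective, and therefore invertible.

Let $g^N={\cal A}^{-1}(\psi,0)$. Eq. (3.8) gives $\|f^N_{1-}\|^2+\|g^N\|^2\le\|\psi\|^2$.

The mean $\int_0^1g_1^N$ is also bounded by $C\|\psi\|$, uniformly in $N$. To see this, fix an interval of very negative $u$. There $f_1$ is a bounded linear function of $g$ that does not depend on $N$, and the data $(1,0)$ produce a non-constant $f_1$. An unbounded mean would thus make $\|f_1^N\|$ unbounded.

The linear maps $\psi\mapsto(g^N,f_1^N)\in X^3$ are consequently uniformly bounded, and a subsequence converges weakly. The relation between $g^N$ and $f_1^N$ on $u<N$ is unaffected by the cutoff, so the limit obeys Eqs. (3.4) and (3.5). Conditions (3.6) survive the weak limit. ∎

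We shall not need uniqueness, because the next estimate applies to every tunneling wavefunction.

### A comparison estimate

For $\tilde f\in C_c^\infty$, define the *test solution* $\Theta$ to be the solution of

$$\Theta=\tilde f(u)-\int_u^\infty\!\int_v^\infty\tilde\rho,\qquad\tilde\rho=w\Theta, \tag{3.9}$$

that vanishes for $u$ beyond the support of $\tilde f$. Iteration shows that it exists, is unique and is bounded. In the notation above, its data at the singularity are

$$\tilde g_1=\tilde f+\tilde I_1-\tilde Q,\qquad \tilde g_2=\tilde I_2,\qquad \int\tilde g_j'=\tilde Q. \tag{3.10}$$

**Lemma 2.** *If $\Psi$ is a tunneling wavefunction and $\Theta$ is a test solution with $\tilde Q=0$, then*

$$\|f_--\tilde f_-\|^2\le\|\psi-\tilde f_+\|^2+\|\tilde g_-\|^2. \tag{3.11}$$

*Proof.* Consider the Hermitian form $d(\Theta,\Psi)=[\tilde f,f]-\sum_j[\tilde g_j,g_j]$. Eqs. (3.4), (3.5) and (3.10) give

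$$-d(\Theta,\Psi)=i\int\overline{\tilde f'}\,I_1+i\iint\overline{\tilde\rho}\,(g_1+g_2)=i\iint\rho\;\overline{\left(\Theta-\tilde f+\int_u^\infty\!\int_v^\infty\tilde\rho\right)}=0.$$

All the integrals lie in a half-plane $u<N$ and converge absolutely. In the same way $d(\Theta,\Theta)=0$. Hence $d(\Psi-\Theta,\Psi-\Theta)=d(\Psi,\Psi)$, which is non-negative by Eq. (3.6). Explicitly,

$$\|\psi-\tilde f_+\|^2-\|f_--\tilde f_-\|^2-\|g-\tilde g_+\|^2+\|\tilde g_-\|^2\ge0,$$

and Eq. (3.11) follows. ∎

## 4. Quantum Transitions at Large Volume

The packets that follow the attractor trajectories are

$$\phi_K^\pm[F](u)=e^{-u/2}F(u-\ln K)\exp(\pm ie^u),\qquad F\in C_c^\infty. \tag{4.1}$$

Repeated integration by parts shows that their Fourier transforms decrease faster than any power of $K+|k|$ when $\pm k/K$ lies outside a fixed neighbourhood of $\exp({\rm supp}\,F)$. Their flux is $\pm\|F\|_2^2+O(1/K)$. Thus, as $K\to\infty$,

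$$\|(\phi_K^\pm[F])_\mp\|\to0,\qquad\|\phi_K^\pm[F]\|\to\|F\|_2. \tag{4.2}$$

Define the operator $P$ by $\widehat{PF}(\nu)=e^{-\pi|\nu|/\gamma}\hat F(\nu)$.

**Theorem.** *Assume (A1)–(A3), and let $0\ne F\in C_c^\infty$. Let $\psi_K\in{\cal H}_+$ satisfy $\|\psi_K-\phi_K^+[F]\|\to0$. For any choice of tunneling wavefunctions with these incident waves, and every $F_1\in C_c^\infty$,*

$$\lim_{K\to\infty}\|f_--\phi_K^-[F_1]\|=\|iPF-F_1\|_2. \tag{4.3}$$

*The reflected wave therefore has envelope $iPF$, and the choice $F_1=0$ gives Eq. (1.3).*

For the proof we take the test solution $\Theta$ with $\tilde f=\phi_K^+[F_+]+\phi_K^-[F_-]$, where $F_\pm$ are supported in $[-L,L]$. We compute the limit of its data at the singularity and then choose $F_-$ to make $\tilde g_-$ small. The constants in the estimates do not depend on $K$.

### Step 1: the WKB approximation

The difference $Y-\tau=\int_{-\infty}^y(q^{-1}-q)\,dy$ increases from zero to infinity. For $K>1$ there is thus a unique point with $\tau=0$ and $Y=\ln K$, and its coordinate $y_K$ tends to infinity with $K$. We take $y_K\ge0$. In Steps 1–4, the variables $x,y,u,v,Y$ are measured from this point, so $q$ is evaluated at $y_K+y$. The translation leaves $\|\tilde g_-\|$ and $\tilde Q$ unchanged.

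We have $\tau_u=(1+q)/2\in[\frac12,1]$ and $\tau_v=(1-q)/2\in[0,\frac12]$. On the ray $u=0$, $v\le0$ we also have $\tau_v\ge c$. Integrating first in $v$ and then in $u$, and using Eq. (2.6), we find for every $\ell\ge0$

$$w\le\exp(C\ell-c|u|-c|v|)\qquad(u,v\le\ell). \tag{4.4}$$

Let $\chi(x)$ be smooth, zero for $x\le0$ and one for $x\ge1$. Set

$$\Theta^0=\chi\sum_\pm A_\pm\exp(\pm ie^\tau),\qquad A_\pm=q^{-1/2}e^{-\tau/2}F_\pm(Y),\qquad s=(\Box+W)\Theta^0. \tag{4.5}$$

The amplitudes obey the transport equation $2(A_x-qA_y)+(1-q^2-q')A=0$ exactly. For $x\ge1$ the error is therefore $s=\sum_\pm\exp(\pm ie^\tau)\Box A_\pm$.

For any function $B(\tau,Y)$,

$$\Box B=(1-q^2)(B_{\tau\tau}-q^{-2}B_{YY})-q'(B_\tau-q^{-2}B_Y). \tag{4.6}$$

Including the derivatives of $q^{-1/2}$ gives $|\Box A_\pm|\le Ce^{-\tau/2}(1-q+|q'|+|q''|)$.

At fixed $x$, the strip $|Y|\le L$ lies within a distance $L$ of the curve $Y=0$. On this curve $dy/dx=-q$ and $d\tau/dx=1-q^2$. While $y_K+y\ge0$, the factor $e^{-\tau/2}$ decays exponentially in $x$. Afterwards it does not increase, and the other factor decays exponentially by Eq. (2.4). Since $s$ is uniformly bounded for $0\le x\le1$,

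$$\|s(x,\cdot)\|_2\le Ce^{-cx},\qquad{\rm supp}\,s\subset\{x\ge0,\ |y|\le x+L\}. \tag{4.7}$$

### Step 2: the exact solution

For $n=0,1,\dots$, let $s_n$ be the restriction of $s$ to $n\le x<n+1$. It is supported in $-L\le u,v\le\ell_n$, where $\ell_n=2n+2+L$. The solution of $(\Box+W)r_n=-s_n$ that vanishes for $x\ge n+1$ is supported in $u,v\le\ell_n$ and satisfies

$$r_n=-\int_u^\infty\!\int_v^\infty\rho_n,\qquad\rho_n=wr_n+s_n/4. \tag{4.8}$$

Its energy $E=\int(|\partial_xr_n|^2+|\partial_yr_n|^2+W|r_n|^2)\,dy$ obeys

$$\frac{dE}{dx}=2\int W|r_n|^2dy-2\,{\rm Re}\int\bar s_n\,\partial_xr_n\,dy.$$

The first term is non-negative. Integration towards decreasing $x$ thus gives $E^{1/2}\le\int\|s_n\|_2\,dx$, and then

$$\sup_xE+\iint W|r_n|^2\,dx\,dy\le Ce^{-cn}. \tag{4.9}$$

Together with the support property, this implies $|r_n|\le C(\ell_n+|x|)^{1/2}e^{-cn}$. So $\Theta^0+\sum r_n$ converges to a solution of Eq. (3.1) that vanishes at large $u$. As $v\to\infty$ at fixed $u$, the sum tends to zero, while $\Theta^0\to\tilde f$ by Eq. (2.5). Integrating the equation gives Eq. (3.9), and hence $\Theta=\Theta^0+\sum r_n$.

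Comparing Eqs. (3.4) and (4.8) in the region $x<0$, where $\Theta^0=s=0$, we obtain

$$\tilde g_j'=\sum_nm_{nj},\qquad m_{n1}(u)=\int\rho_n\,dv,\qquad m_{n2}(v)=\int\rho_n\,du. \tag{4.10}$$

The $m_{nj}$ are the pointwise limits of $\partial_ur_n$ and $\partial_vr_n$ as $x\to-\infty$. Fatou's lemma and Eq. (4.9) give $\|m_{nj}\|_2\le Ce^{-cn}$.

We also need a weighted bound. The function $m_{n1}$ vanishes for $u>\ell_n$. For $u<-C_1\ell_n$, with $C_1$ sufficiently large, Eq. (4.4) and the Cauchy–Schwarz inequality give

$$(1+|u|)^2|m_{n1}|^2\le(1+|u|)^2\int_{-\infty}^{\ell_n}w\,dv\int w|r_n|^2dv\le C\int w|r_n|^2dv.$$

The integral of the right-hand side is controlled by Eq. (4.9). On the remaining interval the weight is $O(\ell_n^2)$. The same argument applies to $m_{n2}$, so

$$\|(1+|\cdot|)\,m_{nj}\|_2\le C(1+n)e^{-cn}. \tag{4.11}$$

### Step 3: the limit $K\to\infty$

Since $y_K\to\infty$, we have $q\to\gamma$ and $q',q''\to0$ locally uniformly. Hence $\tau\to x+\gamma y$ and $Y\to x+y/\gamma$, and each $s_n$ converges uniformly.

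For fixed $n$, the bound (4.4) makes the iteration series for Eq. (4.8) converge uniformly in $K$. Each of its terms has a limit by dominated convergence. So $r_n$ converges, and the $m_{nj}$ converge pointwise under an exponentially decaying majorant. By Eq. (4.11) we may sum over $n$:

$$|\tilde g_j-g_j^\infty|_*\to0,\qquad\tilde Q\to Q_\infty=\int(g_j^\infty)'. \tag{4.12}$$

Here $g^\infty$ denotes the data at the singularity of the solution $\Theta^\infty=\Theta^0+\sum r_n$ constructed with $q\equiv\gamma$.

### Step 4: the limiting problem

By Eqs. (2.6) and (4.6),

$$\left(\partial_\tau^2-\gamma^{-2}\partial_Y^2+e^{2\tau}\right)\Theta^\infty=0. \tag{4.13}$$

This is the separable equation of Refs. [5,6]. The Fourier transform of $\Theta^\infty$ in $Y$ has the form

$$\gamma^{-1/2}\left[a_+(\nu)J_{i\mu}(z)+a_-(\nu)J_{-i\mu}(z)\right],\qquad z=e^\tau,\quad\mu=|\nu|/\gamma. \tag{4.14}$$

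To find $a_\pm$, repeat the energy estimate on the slices of constant $\tau$. The source is $O(e^{-\tau/2})$ on $|Y|\le L$, and each slice meets a bounded number of the $s_n$. Since the energy contains $e^{2\tau}|r_n|^2$, we have $\sum r_n=O(z^{-3/2})$ in $L^2(dY)$. The coefficients are therefore fixed by $\Theta^0$.

At large $z$ [15],

$$J_{\pm i\mu}(z)=(2\pi z)^{-1/2}\left[e^{\pm\pi\mu/2}e^{i(z-\pi/4)}+e^{\mp\pi\mu/2}e^{-i(z-\pi/4)}\right]+O(z^{-3/2}).$$

Matching gives $\hat F_\pm=(2\pi)^{-1/2}e^{\mp i\pi/4}(a_+e^{\pm\pi\mu/2}+a_-e^{\mp\pi\mu/2})$, and so

$$\Delta\equiv\hat F_--ie^{-\pi\mu}\hat F_+=\sqrt{2/\pi}\;e^{i\pi/4}e^{-\pi\mu/2}\sinh(\pi\mu)\,a_-. \tag{4.15}$$

The same energy bounds show that the null derivatives of $\Theta^\infty$ on these slices converge weakly in $L^2$ to $(g_j^\infty)'$ as $\tau\to-\infty$. We can thus read off $g^\infty$ from the small-$z$ form $J_{\pm i\mu}\sim b_\pm z^{\pm i\mu}$, where $|b_\pm|^2=\sinh(\pi\mu)/(\pi\mu)$ [15].

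According to the sign of $\nu$, the function $e^{i\nu Y}z^{\pm i\mu}$ equals $e^{\pm i\mu(1+\gamma)u}$ or $e^{\pm i\mu(1-\gamma)v}$. Hence $a_\pm$ produces exactly the $(\pm)$ part of $g^\infty$. The norm (3.2) is invariant under dilations, so

$$\|g_-^\infty\|^2=\frac1\pi\int|a_-|^2\sinh(\pi\mu)\,d\nu=\int\frac{|\Delta(\nu)|^2}{1-e^{-2\pi|\nu|/\gamma}}\,d\nu. \tag{4.16}$$

The left side means $\sum_j\int_{k<0}|k|^{-1}|\widehat{(g_j^\infty)'}|^2dk$, and is finite exactly when $Q_\infty=0$. Since $\Delta$ is Lipschitz, the right side is finite exactly when $\Delta(0)=0$. These two conditions are therefore equivalent.

### Step 5: completion of the proof

Take $F_+=F$ and fix $\epsilon>0$. The function $PF$ is the convolution of $F$ with a Poisson kernel, so it is $O(Y^{-2})$. We can therefore choose $F_-\in C_c^\infty$ with

$$\int F_-=i\int F,\qquad\|(1+|Y|)(F_--iPF)\|_2\le\epsilon.$$

Then $\Delta(0)=0$, $\|\Delta\|_2\le\epsilon$ and $|\Delta(\nu)|\le\epsilon|\nu|^{1/2}$. Hence $Q_\infty=0$ and $\|g_-^\infty\|\le C_\gamma\epsilon$, where $C_\gamma$ depends only on $\gamma$.

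Lemma 2 requires $\tilde Q=0$ at finite $K$. Choose $F_0\in C_c^\infty$ with $\int F_0\ne0$. By Step 4, the test solution with envelopes $(0,F_0)$ has $Q_\infty\ne0$. Adding a multiple of it, with a coefficient that tends to zero, makes $\tilde Q$ vanish without changing any limit.

Eqs. (3.3) and (4.12) now give $\|\tilde g_-\|\to\|g_-^\infty\|$. By Lemma 2 and Eq. (4.2),

$$\limsup_{K\to\infty}\|f_--\phi_K^-[F_-]\|\le C_\gamma\epsilon.$$

Finally, $\|\phi_K^-[F_--F_1]\|$ tends to $\|F_--F_1\|_2$, which is within $\epsilon$ of $\|iPF-F_1\|_2$. Letting $\epsilon\to0$ proves Eq. (4.3). ∎

## 5. Non-perturbative Potentials and Mixed States

In terms of the dilaton, $\Gamma=(1+d\ln\Lambda/d\Phi)/\sqrt{9+6\omega}$. The following potentials satisfy (A1)–(A3) for all positive $\Lambda_0,\lambda,b$.

| $\Lambda(\Phi)$ | Range of $\omega$ | $\gamma$ |
|---|---|---|
| $\Lambda_0\exp(-be^{-\Phi})$ | $\omega>-4/3$ | $1/\sqrt{9+6\omega}$ |
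| $(\Lambda_0+\lambda e^\Phi)\exp(-be^{-\Phi})$ | $\omega>-5/6$ | $2/\sqrt{9+6\omega}$ |
| $\Lambda_0\lambda e^\Phi/(\Lambda_0+\lambda e^\Phi)$ | $-4/3<\omega<-5/6$ | $1/\sqrt{9+6\omega}$ |

The first is the gravitational cosmological constant of Ref. [6], multiplied by an instanton factor. The second contains both cosmological constants of that paper, and the third interpolates between them. The first and third include the string value $\omega=-1$.

For comparison, let $V$ be exactly proportional to $e^{2\gamma y}$. Eq. (4.14) with $a_-=0$ then gives $R=\exp[-2\pi k/(1+\gamma)]$, where $k$ is the momentum of the dilaton-driven phase. This reproduces Ref. [6]. In that model the dilaton-driven phase is the last one before the singularity. In the present models it is the first, and the potential can subsequently remove its momentum.

### Gaussian packets

Let $|F|^2$ be a Gaussian of variance $\sigma^2$, so that $\sigma$ is the spread in $\ln k$. The right side of Eq. (1.3) is continuous in $F\in L^2$. Smooth truncations of the Gaussian therefore give limits arbitrarily close to

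$$R_\infty=e^{\xi^2}{\rm erfc}\,\xi,\qquad\xi=\frac{\pi}{\sqrt2\,\gamma\sigma}. \tag{5.1}$$

For narrow packets $R_\infty\simeq\sqrt2\,\gamma\sigma/\pi^{3/2}$, and for broad packets $R_\infty\simeq1-\sqrt{2\pi}/(\gamma\sigma)$. Thus the limiting probability can be as close to unity as desired. In the string model $\gamma=1/\sqrt3$, and a ten per cent spread in momentum gives $R_\infty\simeq0.015$.

### A uniform ensemble

The phase in Eq. (4.1) is special, since it places the packet on the curve $k=e^u$. A power-law lower bound survives when no phase is selected.

Represent $\psi\in{\cal H}_+$ by the function in $L^2(du)$ whose Fourier transform is $k^{1/2}\hat\psi$. Let $\Pi$ project onto $K\le k\le2K$. Let $\Xi$ project onto any $u$-interval, of length $\ell$, that contains $[\ln K,\ln2K]$. The uniform ensemble on this rectangle of phase space has the density matrix $(2\pi/K\ell)\,\Pi\,\Xi\,\Pi$. With $T$ from Lemma 1, its mean transition probability is

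$$\bar R=\frac{2\pi}{K\ell}\,\|T\,\Pi\,\Xi\|_{\rm HS}^2, \tag{5.2}$$

where HS denotes the Hilbert–Schmidt norm.

Choose an orthonormal basis $\{F_j\}$ of $L^2(0,\ln2)$ within $C_c^\infty(0,\ln2)$. The functions $e_j=F_j(u-\ln K)\exp(ie^u)$ are orthonormal and obey $\Xi e_j=e_j$.

Moreover, $\Pi e_j$ represents $\phi_K^+[F_j]$ up to an error that tends to zero. Indeed, any polynomial in $-iK^{-1}\partial_u$ acts on this packet as the same polynomial in $e^u/K$, with relative error $O(1/K)$. The claim follows by approximating the square root uniformly on $[1,2]$, outside which the frequencies $k/K$ are negligible.

The Theorem now gives $\|T\Pi\Xi e_j\|\to\|PF_j\|_2$. Since $\sum_j|\hat F_j(\nu)|^2=(\ln2)/2\pi$, Fatou's lemma implies

$$\liminf_{K\to\infty}K\ell\,\bar R\ \ge\ \ln2\int e^{-2\pi|\nu|/\gamma}d\nu=\frac{\gamma\ln2}{\pi}. \tag{5.3}$$

At fixed $\ell$, the mean probability thus falls no faster than the inverse volume. The factor $1/K$ has the same origin as the inverse-volume weight of long inflationary trajectories in the classical measure of Gibbons and Turok [16].

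## 6. Conclusion

We have calculated the branch-changing probability at large volume for a class of local potentials, including non-perturbative ones, without separating the Wheeler–DeWitt equation. The exponential suppression found in Refs. [3,5,6] does not extend to this class. For packets that follow the attractor, the probability tends to the positive limit (1.3). The potential enters this limit only through $\gamma$, and its other details only fix the phase of the packets through $x_0$. For a uniform ensemble, the probability obeys the power-law bound (5.3).

Two mathematical questions remain open. We have not proved that the tunneling wavefunction is unique at finite $K$, although the Theorem holds for every choice. Nor have we proved an upper bound matching Eq. (5.3).

The physical limitations are those of the action (1.2) and the isotropic minisuperspace. The reflection occurs near $y_K\simeq\gamma\ln K/(1-\gamma^2)$, where string corrections would matter for large $K$. The reflected packet retraces the attractor towards weak coupling. It expands in the Einstein frame, but for $\omega<0$ it eventually contracts in the Jordan frame, so a realistic history would also need the dilaton to be stabilized. It would be of interest to extend the calculation to potentials with a barrier and a minimum, and to include shear and inhomogeneous modes.
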